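\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newenvironment{Ilist}{\begin{enumerate}\renewcommand{\labelenumi}{(\Roman{enumi})}}{\end{enumerate}}

\def\PP{{\mathbb P}}
\def\cM{{\mathcal M}}
\def\cX{{\mathcal X}}
\def\Mbar{\overline{\mathcal M}}
\def\sL{{\mathscr L}}
\def\sM{{\mathscr M}}
\def\sN{{\mathscr N}}
\def\sO{{\mathscr O}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\ord{\operatorname{ord}}
\def\Res{\operatorname{Res}}
\def\Sym{\operatorname{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Generality of boundary strata]{Brill-Noether and Petri generality
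for boundary strata of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which boundary strata of $\Mbar_{g,n}$ lie in the closure of a
pointed Brill-Noether locus, for all $g$ and all $n\geq 1$. The answer is a
condition on edge cuts of the dual graph, and for $n=1$ the Weierstrass divisor
is the only obstruction. We then consider unpointed curves without separating
nodes, and show that a stratum lies in the closure of the Gieseker-Petri locus
if and only if it lies in the theta-null divisor, apart from one explicit family
of graphs which we settle only for pencils. Both results rest on a Petri
theorem, valid in every characteristic, for curves with arbitrary trees of
rational curves attached to one component.
\end{abstract}

\maketitle

\section{Introduction}

A degeneration argument in Brill-Noether theory starts from a nodal curve which
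is not a limit of smooth curves with unexpected linear series. Eisenbud and
Harris \cite{eh86} showed that in characteristic $0$, a general pointed curve
with any given dual graph of compact type has this property. Osserman
\cite{oss} took up the question for curves not of compact type. Here the outcome
may depend on the direction from which the curve is approached, or in his terms,
on the chain structure and the enriched structure. He found families which are
Brill-Noether general in some directions and special in others, and one family,
the binary curves, for which the direction plays no role. This leaves the problem
of deciding, for an arbitrary dual graph, whether there is any bad direction.
Equivalently, we ask which boundary strata of $\Mbar_{g,n}$ lie in the closure
of the Brill-Noether loci, or of the Gieseker-Petri locus.

Our answers are expressed in terms of the following notion.

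\begin{defn}\label{def:bond} A \textbf{bond} of a stable graph $\Gamma$ is the
set of edges joining the two sides of a partition of the vertices into two
nonempty connected subgraphs. A bond is \textbf{essential} if it has at least
two edges, and each of its sides either has positive genus or carries a leg.
\end{defn}

Our first classification, Theorem \ref{thm:pointed}, covers every stable graph
with at least one leg. It says that the stratum of $\Gamma$ lies in the closure
of a pointed Brill-Noether locus, of any rank and degree, if and only if
$\Gamma$ has an essential bond. With one marked point, this happens if and only
if the stratum lies in the Weierstrass divisor.

Our second classification, Theorem \ref{thm:petri}, concerns the Petri condition
for graphs with no legs and no separating edges. Here an essential bond exists
if and only if the stratum lies in the theta-null divisor. We show that in the
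absence of an essential bond, every smoothing of a general curve in the stratum
is Petri general, with one possible family of exceptions. In particular, the
classification is complete as soon as some component has positive arithmetic
genus. When all components are smooth and rational, the condition is that
$\Gamma$ have no two disjoint cycles, and such graphs were listed by Lov\'asz
\cite{lov}. We treat all graphs on his list except those obtained from $K_{3,p}$
by adding edges among the three distinguished vertices. For these we prove the
Petri condition for pencils only, and the case of higher rank remains open.

Both classifications depend on a Petri theorem for a general curve in which one
component meets all cycles, the other components forming arbitrary trees of
rational curves (Proposition \ref{prop:apex} and Theorem \ref{thm:apex}). It
holds in every characteristic. As in the proofs of Gieseker's theorem \cite{gie}
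by Eisenbud and Harris \cite{eh83} and by Jensen and Payne \cite{jp}, we follow
the size of a Petri relation along a degeneration. In their arguments each
genus-$1$ piece of a chain contributes separately, whereas a branching tree
links many distant points at once. We handle this by turning the relation into
an endomorphism of the linear series and studying its eigenvectors.

The closest earlier results concern curves with two components. For general
binary curves, the Brill-Noether dimension theorem was proved by Caporaso
\cite{cap10} for $r\leq 2$ and by He \cite{he} for all $r$. Limits of
Weierstrass points on two-component curves were studied by Coppens and Gatto
\cite{cg} and by Esteves and Medeiros \cite{em}, and the fact that an essential
bond forces a limit Weierstrass point is essentially contained in their work.
The corresponding fact for theta characteristics follows quickly from Cornalba's
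theory of spin curves \cite{cor}. The main content of our theorems is that these
simple obstructions account for all the others.

\subsection*{Conventions}
We work over an algebraically closed field $k$, of arbitrary characteristic
unless we say otherwise. Nodal curves have finitely many components, and
``genus'' means arithmetic genus. The genus of a connected subgraph of a stable
graph is its first Betti number plus the sum of its vertex weights.

We write $\cM_\Gamma$ for the stratum of curves with dual graph $\Gamma$. In
proofs, the general curve of type $\Gamma$ is a geometric generic point of
$\cM_\Gamma$. If $Y$ is a subcurve of $X$, then $\partial Y$ is the set of nodes
where $Y$ meets the other components. If $L$ is a line bundle on $X$, we write
$L^\dagger=\omega_X\otimes L^{-1}$.

\section{Background on strata and limits}\label{sec:background}

This section collects what we need about dual graphs and about limits of line
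bundles. Each $\cM_\Gamma$ is irreducible. If $\Gamma$ is obtained from
$\Gamma'$ by contracting edges, then $\cM_{\Gamma'}$ lies in the closure of
$\cM_\Gamma$. Thus, to show that $\cM_\Gamma$ is not contained in a closed set,
we may replace $\Gamma$ by any degeneration $\Gamma'$.

If $\cM_\Gamma$ lies in the closure of a locus of smooth curves defined by the
existence of a special linear series, then the valuative criterion, followed by
base change and resolution of singularities, puts us in the following situation.

\begin{sit}\label{sit:family} Let $R$ be a complete discrete valuation ring over
$k$, with algebraically closed residue field $K$. Let $\cX$ be a regular
projective family of nodal curves over $R$, whose generic fiber is smooth and
carries the linear series in question. The special fiber $X$ is the general
curve of type $\Gamma$, with chains of rational curves inserted at some nodes.
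\end{sit}

We will use the following form of the usual balancing of multidegrees
\cite{cap94}.

\begin{defn} A line bundle $L$ on a nodal curve is \textbf{balanced along} a
subcurve $S$ if, for every connected subcurve $Y\subseteq S$ of genus $h$, both
$L|_Y(-\partial Y)$ and $L^\dagger|_Y(-\partial Y)$ have degree at most $h-1$.
\end{defn}

\begin{lem}\label{lem:balanced} In Situation \ref{sit:family}, let
$S\subsetneq X$ be a subcurve. Every line bundle on the generic fiber has an
extension $\sL$ such that $L=\sL|_X$ is balanced along $S$.
\end{lem}

\begin{proof} Choose any extension, and set $D=2c_1(\sL)-c_1(\omega_{\cX/R})$.
The intersection form is negative definite on divisors $E$ supported on $S$, so
some such $E$ maximizes $D\cdot E+E^2$. Comparing $E$ with $E\pm Y$ gives
$|(D+2E)\cdot Y|\leq -Y^2=\#\partial Y$. Since
$\deg\omega_X|_Y=2h-2+\#\partial Y$, the extension $\sL(E)$ is balanced.
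\end{proof}

\begin{rem}\label{rem:support} Suppose $L$ is balanced along $S$, and $s$ is a
section of $L$ or $L^\dagger$. Let $Y$ be a connected component of the union of
the components on which $s$ is not identically zero, and suppose
$Y\subseteq S$. Then $s$ vanishes at $\partial Y$, so $Y$ has positive genus. If
the genus is $1$, then $s$ generates $L|_Y(-\partial Y)$, respectively
$L^\dagger|_Y(-\partial Y)$.
\end{rem}

We now turn to graphs. The \textbf{pieces} of $\Gamma$ are the connected
components left after deleting all separating edges. A vertex $v$ of a piece is
an \textbf{apex} if the remaining vertices of the piece span a forest, have
weight $0$, carry no legs, and meet no separating edges. A \textbf{wheel}
consists of a cycle (the rim) and one further vertex (the hub), joined to each
vertex of the rim by one or more edges. We say that $\Gamma$ is of
\textbf{type $K_{3,p}^+$} if it has three vertices such that every other vertex
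is trivalent and adjacent to all three, with no loops and all weights $0$. Any
number of edges among the three vertices is allowed, as is $p=0$.

Lov\'asz \cite{lov} (see also \cite{kky}) proved that a multigraph of minimum
valence at least $3$ with no two vertex-disjoint cycles is $K_5$, a wheel, a
graph of type $K_{3,p}^+$, or a graph with a vertex meeting every cycle.

\begin{lem}\label{lem:graphs} Suppose that $\Gamma$ has no essential bond.
\begin{Ilist}
\item If $\Gamma$ has a leg, then every piece has an apex.
\item If $\Gamma$ has no legs and no separating edges, then either it has an
apex, or all its weights are $0$ and it is $K_5$, a wheel, or of type
$K_{3,p}^+$. In the latter case it has no two disjoint cycles.
\end{Ilist}
\end{lem}

\begin{proof} Let $v$ be a vertex which has positive weight, carries a loop or a
leg, or meets a separating edge. We claim that $v$ is an apex of its piece.
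Delete $v$ from the piece, and let $B$ be a connected component of what remains.
The edges from $B$ to $v$ form a bond of $\Gamma$ with at least two edges. By
stability, each side of a separating edge has positive genus or a leg. So if $B$
had positive genus, carried a leg, or met a separating edge, this bond would be
essential. This proves the claim.

In case (I), every piece contains such a vertex $v$. In case (II), if there is
none, then $\Gamma$ has weight $0$ and minimum valence at least $3$. Given
disjoint cycles $C_1,C_2$, the component of $\Gamma\smallsetminus C_1$
containing $C_2$ would be one side of an essential bond. So Lov\'asz's theorem
applies.
\end{proof}

\section{Petri relations on the projective line}\label{sec:line}

In this section we prove the statement about rational functions on which the
rest of the paper depends. In the applications, $V$ and $W$ will be spaces of
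sections of $L$ and $L^\dagger$ restricted to one rational component, and $A$
will lie in the kernel of the Petri map.

\begin{sit}\label{sit:line} Let $K\supseteq k$ be algebraically closed, and let
$p_1,\dots,p_m\in K^*$, with $m\geq 1$, be such that $p_2/p_1,\dots,p_m/p_1$ are
algebraically independent over $k$. Set $P(z)=\prod_j(z-p_j)$. Let
$$V\subseteq K[z^{\pm1}],\qquad W\subseteq P^{-1}K[z^{\pm1}]$$
be finite-dimensional subspaces. For $I\subseteq\{1,\dots,m\}$, define a
bilinear form on $V\times W$ by
$$\beta_I(v,w)=\sum_{j\in I}\Res_{p_j}\Bigl(vw\,\frac{dz}{z}\Bigr).$$
Let $A=\sum_\nu v_\nu\otimes w_\nu$ be a nonzero element of $V\otimes W$. We
view it as a function
$$A(s,t)=\sum_\nu v_\nu(s)w_\nu(t)=B(s,t)/P(t),$$
with $B$ a Laurent polynomial, and we assume that $A(z,z)=0$. Let $\ord A$ be
the least total degree of a monomial of $B$, and let $\deg A$ be the greatest
such degree minus $m$.
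\end{sit}

\begin{defn} A \textbf{hierarchy} on a finite set is a collection of nonempty
subsets, including the whole set, in which every member with at least two
elements is the disjoint union of two other members.
\end{defn}

\begin{thm}\label{thm:line} In Situation \ref{sit:line}, suppose there is a
hierarchy $\sN$ on $\{1,\dots,m\}$ such that $\beta_I$ has rank at most $1$ for
all $I\in\sN$. Then $\ord A\leq 0$ or $\deg A\geq 0$.
\end{thm}

We prepare for the proof by fixing a nontrivial real-valued nonarchimedean
absolute value on $K$, trivial on $k$. For $\tau>0$, let $|\cdot|_\tau$ be the
Gauss norm of radius $\tau$ in each variable, and set
$$\theta(\tau)=|A|_\tau=|B|_\tau/|P|_\tau.$$
Then $\log\theta$ is a piecewise linear function of $\log\tau$ with integer
slopes. Its slope is $\ord A$ for small $\tau$, and $\deg A$ for large $\tau$.
Since $\log|B|_\tau$ is convex, $\log\theta$ is convex away from the radii
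$|p_j|$. At such a radius its slope drops by at most the number of $p_j$ of that
absolute value.

Given $c\in K^*$, we may rescale $z$ by $c$, divide $A$ by a constant so that it
has norm $1$, and pass to the residue field. We call the result $\bar A$ the
\textbf{reduction} at radius $|c|$. It lies in $\bar V\otimes\bar W$, where
$\bar V$ and $\bar W$ are spanned by the reductions of orthonormal bases. It is
nonzero, and $\bar A(z,z)=0$. The slopes of $\log\theta$ just to the left and
right of $|c|$ are $\ord\bar A$ and $\deg\bar A$ respectively.

Finally, a bilinear form $\beta$ on $V\times W$ gives an endomorphism
$$\Psi_\beta(u)=\sum_\nu\beta(u,w_\nu)v_\nu$$
of $V$, whose rank is at most that of $\beta$.

\begin{lem}\label{lem:annulus} Let $\e<1$ lie in $|K^*|$. Suppose that
$\theta=1$ on $[\e,1]$, and that no $|p_j|$ lies strictly between $\e$ and $1$.
Let $\psi=\Psi_\beta$, where $\beta(v,w)$ is the sum of the residues of
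$vw\,dz/z$ at $0$ and at the $p_j$ with $|p_j|\leq\e$. Let $H\supseteq V$ be the
span of a finite set of monomials $z^i$.

Then $\psi$ extends to a map $H\to V$ which has norm at most $1$ for both
$|\cdot|_\e$ and $|\cdot|_1$. In the monomial basis, its reduction at radius
$\e$ is triangular and does not raise exponents, while its reduction at radius
$1$ is triangular and does not lower exponents. The two reductions have the same
diagonal entries $c_i$. These are not all zero, and $\sum_i c_i=0$. If
$(\partial A/\partial s)(z,z)=0$, then also $\sum_i ic_i=0$.
\end{lem}

\begin{proof} Expand $A=\sum a_{ij}s^it^j$ on the annulus $\e<|t|<1$. Only
finitely many $i$ occur, and each has $z^i\in H$. The function $\psi(u)$ is the
constant term in $t$ of $A(s,t)u(t)$. This formula defines the extension:
$$\psi(z^j)=\sum_i a_{i,-j}z^i.$$
Because $\theta=1$, we have $|a_{i,-j}|\tau^{i-j}\leq1$ for $\tau=\e$ and
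$\tau=1$. This gives the norm bounds. It also shows that the inequality is
strict for $\tau=\e$ when $i>j$, and for $\tau=1$ when $i<j$. Both reductions
are therefore triangular as claimed, with $c_i$ the residue of $a_{i,-i}$.

At radii strictly between $\e$ and $1$, all terms of $A$ with $i+j\neq0$ have
norm less than $1$. So some $c_i$ is nonzero. The constant terms of $A(z,z)$ and
$z(\partial A/\partial s)(z,z)$ are $\sum_i a_{i,-i}$ and $\sum_i ia_{i,-i}$,
which gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}] Suppose that $\ord A>0>\deg A$.
We induct on $m$. If $m=1$, then $\ord A\leq\deg A+1$, a contradiction.

Otherwise, write $\{1,\dots,m\}=I_1\sqcup I_2$ with $I_1,I_2\in\sN$. Rescale $z$
so that one of the $p_j$ with $j\in I_2$ equals $1$. The other $p_j$ are then
algebraically independent. Give the field they generate the Gauss absolute value
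with $|p_j|=\e<1$ for $j\in I_1$ and $|p_j|=1$ for $j\in I_2$, and extend it to
$K$. Within each of $I_1$ and $I_2$, the ratios of the $p_j$ to a fixed one have
algebraically independent residues. The residues at these points commute with
reduction, and the rank of a form cannot increase under reduction. So the
reductions of $A$ at radii $\e$ and $1$ satisfy the hypotheses of the theorem,
for the sets $I_1$ and $I_2$ respectively.

By convexity, the slope of $\log\theta$ just to the left of $\e$ is positive. By
induction, the slope just to the right of $\e$ is nonnegative. In the same way,
the slope just to the left of $1$ is nonpositive. Convexity now forces $\theta$
to be constant on $[\e,1]$, and we scale $A$ so that the constant is $1$.

Let $\psi$ be as in Lemma \ref{lem:annulus}, and let
$\Phi_i=\Psi_{\beta_{I_i}}$. Let $N_0$ and $N_\infty$ be the endomorphisms of
$V$ given by the residue at $0$ and by minus the residue at $\infty$. The
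residue theorem gives
\begin{equation}\label{eq:flux}
\psi=N_0+\Phi_1=N_\infty-\Phi_2\qquad\text{on }V.
\end{equation}
Since $\ord A>0$, the map $N_0$ strictly raises the order of vanishing at $0$.
Since $\deg A<0$, the map $N_\infty$ strictly lowers the degree. Thus both are
nilpotent. We also have
$$\Phi_i(u)=\sum_{j\in I_i}\frac{u(p_j)\,B(z,p_j)}{p_jP'(p_j)},$$
where $|p_jP'(p_j)|$ is the Gauss norm of $P$ at radius $|p_j|$. So $\Phi_1$ has
norm at most $1$ for $|\cdot|_\e$, and $\Phi_2$ has norm at most $1$ for
$|\cdot|_1$.

Let $J=\{i:c_i\neq0\}$. This set has at least two elements, so
$a=\min J$ is less than $b=\max J$. Let $\pi$ be the projector of $H$ onto the
sum of the generalized eigenspaces of $\psi$ whose eigenvalues have absolute
value $1$. The other eigenvalues have absolute value less than $1$, so $\pi$ is
a polynomial in $\psi$ with integral coefficients. Its image lies in
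$\psi(H)\subseteq V$. At each of the two radii, its reduction is triangular,
with diagonal entry $1$ for $i\in J$ and $0$ otherwise.

For $i\in J$, set $f_i=\pi(z^i)$, and let $g_i(u)$ be the coefficient of $z^i$
in $\pi(u)$. Then $g_i(f_i)$ is a unit. For $\tau\in\{\e,1\}$ we have
$|f_i|_\tau=\tau^i$, and the functional $g_i$ on $V$ has norm $\tau^{-i}$.

Consider first the radius $\e$. The reduction $\bar\psi$ preserves the span of
the $z^i$ with $i\leq a$, and $c_a$ is its only nonzero diagonal entry there.
Hence $\bar f_a$ is an eigenvector of $\bar\psi$ with eigenvalue $c_a$. Dually,
$\bar g_b\circ\bar\psi=c_b\bar g_b$. But $\bar\psi-\bar\Phi_1$ is nilpotent on
$\bar V$ by \eqref{eq:flux}. It follows that
$$\bar\Phi_1(\bar f_a)\neq0\quad\text{and}\quad\bar g_b\circ\bar\Phi_1\neq0.$$
As $\Phi_1$ has rank at most $1$, we can write $\Phi_1(u)=\ell_1(u)e_1$, with
$\ell_1\in V^*$ and $e_1\in V$. We have shown that the inequality
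$|\ell_1(f_i)|\,|e_1|_\e\leq\e^i$ is an equality for $i=a$, and that the
inequality $|g_i(e_1)|\,\|\ell_1\|_\e\leq\e^{-i}$ is an equality for $i=b$.
Since $\e^{b-a}<1$, we obtain
\begin{equation}\label{eq:left}
|\ell_1(f_b)|<|\ell_1(f_a)|,\qquad |g_a(e_1)|<|g_b(e_1)|.
\end{equation}

At radius $1$ the triangularity is reversed, so the same argument applies to
$\Phi_2$ with $a$ and $b$ exchanged. It shows that $\Phi_2(u)=\ell_2(u)e_2$ is
nonzero, and that
\begin{equation}\label{eq:right}
|\ell_2(f_a)|\leq|\ell_2(f_b)|,\qquad |g_b(e_2)|\leq|g_a(e_2)|.
\end{equation}
By \eqref{eq:left} and \eqref{eq:right}, the functionals $\ell_1,\ell_2$ are not
proportional, and neither are the vectors $e_1,e_2$. Therefore $\Phi_1+\Phi_2$
has rank $2$. This contradicts the hypothesis on $\beta_{\{1,\dots,m\}}$.
\end{proof}

For wheels we will need the following simpler variant.

\begin{prop}\label{prop:rank-two} In Situation \ref{sit:line}, suppose that $k$
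has characteristic $0$, that $V\subseteq K[z]$, and that
$W\subseteq zP^{-1}K[z]$. If $\beta_{\{1,\dots,j\}}$ has rank at most $2$ for
all $j$, and $(\partial A/\partial s)(z,z)=0$, then $\deg A\geq0$.
\end{prop}

\begin{proof} We have $\ord A>0$. Suppose that $\deg A<0$, and choose an
absolute value with $|p_1|<\dots<|p_m|$. The slope of $\log\theta$ passes from
positive to negative, and never drops by more than $1$ at a time. So $\theta$ is
constant on an interval between some $|p_j|$ and $|p_{j+1}|$. After rescaling,
Lemma \ref{lem:annulus} applies. There is no residue at $0$, so $\psi$ has rank
at most $2$ on $V$. But $\sum c_i=\sum ic_i=0$ forces at least three of the
$c_i$ to be nonzero. Then $\psi$ has at least three nonzero eigenvalues, counted
with multiplicity, and their generalized eigenspaces lie in $V$. This is a
contradiction.
\end{proof}

\section{Curves with an apex}\label{sec:apex}

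We now apply Theorem \ref{thm:line} to curves in which a single component meets
every cycle. Our goal is the following.

\begin{thm}\label{thm:apex} Let $k$ have any characteristic, and let $\Gamma$ be
a stable graph with no legs, no separating edges, and an apex. Then
$\cM_\Gamma$ is not contained in the closure of the locus of smooth curves
having a line bundle $L$ whose Petri map
$$H^0(L)\otimes H^0(L^\dagger)\to H^0(\omega)$$
is not injective.
\end{thm}

In other words, every smoothing of a general curve of type $\Gamma$ is Petri
general, whatever its chain structure and enriched structure. We will deduce
this from a pointed statement on the most degenerate such curves.

\begin{sit}\label{sit:apex} Let $T$ be a connected nodal curve of genus $h>0$
over $K$, and let $Z$ be a component with normalization $\PP^1$. Suppose that
the other components form a disjoint union $S$ of trees of smooth rational
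curves, each component of $S$ containing two or three nodes of $T$. Let
$p_1,\dots,p_m\in\PP^1$ be the points over the nodes, and let $x\in Z$ be a
smooth point of $T$. Suppose that $(x,p_1,\dots,p_m)$ lies over the generic
point of $\cM_{0,m+1}$. Finally, let $L$ be a line bundle on $T$ which is
balanced along $S$.
\end{sit}

By Remark \ref{rem:support}, sections of $L$ and of $L^\dagger$, with poles
allowed at $x$, are determined by their restrictions to $Z$. We write
$H^0(L(*x))$ for the union of the spaces $H^0(L(Nx))$.

\begin{prop}\label{prop:apex} In Situation \ref{sit:apex}, multiplication maps
the subspace
$$\sum_{a\in\mathbb Z}H^0(L(-ax))\otimes H^0(L^\dagger(ax))\subseteq
H^0(L(*x))\otimes H^0(L^\dagger(*x))$$
injectively to $H^0(T,\omega_T)$.
\end{prop}

\begin{proof} Let $A$ be a nonzero element of the kernel, and choose $N$ such
that $A\in V\otimes W$, with $V=H^0(L(Nx))$ and $W=H^0(L^\dagger(Nx))$. Choose a
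coordinate $z$ with $x=\infty$. After enlarging $K$ and translating by a
transcendental, the ratios $p_j/p_1$ are algebraically independent. Trivialize
the pullback of $L$ on the affine line, and write differentials as multiples of
$dz/z$. Then restriction to $Z$ embeds $V$ in $K[z]$ and $W$ in $zP^{-1}K[z]$.
We are in Situation \ref{sit:line}, and $\ord A>0$.

If $e$ is the degree of $L$ on $Z$, then sections of $L(-ax)$ have degree at
most $e-a$, and sections of $L^\dagger(ax)$ have degree at most $a-e-1$. Hence
$\deg A<0$.

It remains to construct a hierarchy. The residue of $vw$ along a branch of a
node $q$ is the product of the values of $v$ and $w$ at $q$, so it is a bilinear
form of rank at most $1$. The indices $j$ are partitioned into the pairs lying
over self-nodes of $Z$, and the sets of points where the trees of $S$ are
attached. Each part $I$ has $\beta_I=0$, by the residue theorem.

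Given a tree, fix one of its attaching points $p_{j_0}$. Each node on the tree
cuts off a set $I'$ of attaching points, on the side away from $p_{j_0}$. By the
residue theorem again, $\beta_{I'}$ is up to sign the residue at that node.
Since components of $S$ have at most three nodes, the sets $I'$, together with
$\{j_0\}$ and $I$, form a hierarchy on $I$. For a self-node we take the pair and
its two singletons. Ordering the parts and adjoining their initial unions, we
get a hierarchy on $\{1,\dots,m\}$ on which all $\beta_I$ have rank at most $1$.
This contradicts Theorem \ref{thm:line}.
\end{proof}

\begin{cor}\label{cor:weight} In Situation \ref{sit:apex}, suppose that
$s_0,\dots,s_r\in H^0(L(*x))$ have orders $a_0<\dots<a_r$ at $x$. Then
$$\sum_{j=0}^r(a_j-j)\leq(r+1)(\deg L-r)-rh.$$
\end{cor}

\begin{proof} We have $h^0(L(-a_jx))\geq r+1-j$, so Riemann-Roch gives
$$h^0(L^\dagger(a_jx))\geq a_j-j+h-\deg L+r.$$
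By Proposition \ref{prop:apex}, the space
$\bigoplus_j s_j\otimes H^0(L^\dagger(a_jx))$ injects into $H^0(\omega_T)$,
which has dimension $h$. Summing over $j$ gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apex}] We may degenerate $\Gamma$,
replacing the weight of the apex by loops and every other vertex by a trivalent
tree. Suppose we are in Situation \ref{sit:family}, with a line bundle on the
generic fiber whose Petri map is not injective. Let $Z$ be the component of the
apex, and choose an extension $\sL$ balanced along the other components.

The spaces $H^0(\cX,\sL)\otimes_RK$ and $H^0(\cX,\sL^\dagger)\otimes_RK$ inject
into the spaces of sections on $X$. So a primitive element of the kernel of the
Petri map over $R$ reduces to a nonzero element of the kernel on $X$. Taking a
general point $x\in Z$, this contradicts Proposition \ref{prop:apex}.
\end{proof}

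\section{Brill-Noether general strata}\label{sec:pointed}

From now on $k$ has characteristic $0$. Fix $r$ and $d$, and ramification
sequences $\alpha^1,\dots,\alpha^n$, such that
$$\rho:=g-(r+1)(g-d+r)-\sum_{i=1}^n\sum_{j=0}^r\alpha^i_j<0.$$
The corresponding \textbf{Brill-Noether locus} in $\cM_{g,n}$ consists of the
pointed curves $(C,x_1,\dots,x_n)$ having a $\mathfrak g^r_d$ with ramification
at least $\alpha^i$ at each $x_i$. For $n=1$ and $g\geq2$, one example is the
Weierstrass locus, where $h^0(\sO(gx_1))\geq2$.

\begin{thm}\label{thm:pointed} Let $\Gamma$ be a stable graph of genus $g$ with
$n\geq1$ legs. Then $\cM_\Gamma$ is contained in the closure of some
Brill-Noether locus if and only if $\Gamma$ has an essential bond.

If it is, then the locus can be taken with $r=1$. If moreover $n=1$, it can be
taken to be the Weierstrass locus.
\end{thm}

The main point is that a tail of the kind studied in \S\ref{sec:apex} attracts
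as many ramification points as a general smooth tail of the same genus is
guaranteed to attract.

\begin{lem}\label{lem:absorb} In Situation \ref{sit:family}, suppose that $X$
contains a subcurve $T$ of genus $h$ which meets the rest of $X$ in a single
node $x$, and that $(T,Z,x)$ is as in Situation \ref{sit:apex}. Then for any
$\mathfrak g^r_d$ on the generic fiber, at least $r(r+2)h$ of its ramification
points, counted with weights, specialize to $T\smallsetminus\{x\}$.
\end{lem}

\begin{proof} Choose an extension $\sL$ which is balanced along $S$, and set
$L=\sL|_T$. Choose a basis $s_0,\dots,s_r$ of the linear series which is regular
along $Z$, and whose restrictions to $Z$ have distinct orders $a_0<\dots<a_r$ at
$x$. We view the $s_j$ as rational sections of $\sL$.

No $s_j$ has a pole along a component of $S$. Otherwise, multiplying it by the
least power of a uniformizer which removes these poles would give a nonzero
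element of $H^0(T,L(*x))$ vanishing on $Z$. Thus Corollary \ref{cor:weight}
applies to the restrictions of the $s_j$.

Set $c=\binom{r+1}{2}$. The Wronskian $\Omega$ of the $s_j$ is a rational
section of $\sM=\sL^{\otimes(r+1)}\otimes\omega_{\cX/R}^{\otimes c}$. Since the
characteristic is $0$, it is regular and nonzero along $Z$. As a section of
$\sM|_Z$, its order at $x$ is $\sum_ja_j$.

We now intersect the divisor of $\Omega$ with $T$. The components of $S$
contribute $0$, because they do not meet the rest of $X$. The remaining
components through $x$ contribute $\sum_ja_j$ in total. What is left is the
number of ramification points specializing to $T\smallsetminus\{x\}$. This
number is therefore
$$\deg\sM|_T-\sum_ja_j=(r+1)\deg L+c(2h-1)-\sum_ja_j.$$
By Corollary \ref{cor:weight}, it is at least
$c(2h-2)+r(r+1)+rh=r(r+2)h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointed}] First suppose that $\Gamma$
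has no essential bond. By Lemma \ref{lem:graphs}, each piece has an apex. Add
two legs at each apex, with no ramification imposed at them. This does not
affect the question, because the forgetful maps are flat and surjective.

Next we degenerate. Replace all weights by loops, and all vertices other than
the apexes by trivalent trees. In each piece of positive genus, split the apex
into two vertices joined by a new separating edge. One of them receives the
half-edges of the piece, and the other receives the legs and the old separating
edges. The general curve of the resulting type is a tree of rational curves
carrying all the marked points, together with tails $T_i$ as in Lemma
\ref{lem:absorb}, whose genera add up to $g$.

Now consider a $\mathfrak g^r_d$ on the generic fiber in Situation
\ref{sit:family}. It has $(r+1)d+r(r+1)(g-1)$ ramification points. At least
$r(r+2)g$ of them specialize to the tails, away from the marked points. Thus the
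total ramification at the marked points is at most
$$(r+1)d+r(r+1)(g-1)-r(r+2)g=g-(r+1)(g-d+r).$$
So $\rho\geq0$, as required.

Conversely, suppose that $\Gamma$ has an essential bond. Contracting all other
edges, we may assume that the curve is the union of two general smooth curves
$C_1,C_2$, of genera $g_1,g_2$, meeting at $m\geq2$ general points $p_j$. Then
$g=g_1+g_2+m-1$. We may assume that $C_1$ carries a marked point $x$. In
characteristic $0$, any given multiples of general points impose the maximal
number of conditions on a given linear series, and we use this freely.

Set $\delta=\max(m,g_2+1)$ and $D=(\delta-m+1)p_1+p_2+\dots+p_m$, a divisor of
degree $\delta$ on either curve. On $C_2$ each $D-p_j$ is nonspecial, so there
is a function $f_2$ with polar divisor exactly $D$. Set $d=\delta+g_1$. On $C_1$
we have
$$h^0(dx-D)=1,\qquad h^0((d-1)x-D)=h^0(dx-D-p_j)=0.$$
So there is a function $f_1$ with divisor $dx-D-E$, where $E$ is effective and
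avoids $x$ and the $p_j$.

Glue the targets of $f_1$ and $f_2$ at $\infty$. At each point of $E$, attach a
rational curve mapping to the second target, totally ramified over $\infty$ with
the matching index. The result is an admissible cover of degree $d$, whose
source has our curve as its stable model. It deforms to a cover of smooth curves
with the same ramification away from the node (\cite[\S4]{hm}, \cite{acv}). The
other marked points can be extended arbitrarily.

If $g_2>0$, then $\delta\leq g_2+m-1$, so $d\leq g$. We obtain pencils of degree
at most $g$ which are totally ramified at $x$, so $x$ is a limit of Weierstrass
points. This is the only possibility when $n=1$.

If $g_2=0$, then $C_2$ carries a marked point $y$, and $\delta=m$. We can take
$f_2$ to have divisor $my-D$. Then $d=g+1$, and the resulting pencils have
$$\rho=g-(d-1)-(m-1)=1-m<0.\qedhere$$
\end{proof}

\section{Petri general strata}\label{sec:petri}

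We now consider unpointed curves without separating nodes.

\begin{thm}\label{thm:petri} Let $\Gamma$ be a stable graph of genus $g\geq2$
with no legs and no separating edges. The following are equivalent:
\begin{Ilist}
\item $\Gamma$ has an essential bond;
\item $\cM_\Gamma$ lies in the closure of the locus of smooth curves having a
theta characteristic with at least two sections;
\item $\cM_\Gamma$ lies in the closure of the locus of smooth curves having a
pencil $(L,V)$ for which $V\otimes H^0(L^\dagger)\to H^0(\omega)$ is not
injective.
\end{Ilist}
If $\Gamma$ is not of type $K_{3,p}^+$, they are also equivalent to:
\begin{Ilist}\setcounter{enumi}{3}
\item $\cM_\Gamma$ lies in the closure of the locus of smooth curves having a
line bundle whose Petri map is not injective.
\end{Ilist}
\end{thm}

For the graphs without an apex we need one further tool. It is a version for
nodal curves of the infinitesimal argument of Arbarello and Cornalba \cite{ac}.

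\begin{lem}\label{lem:derivative} Let $X$ be the general curve of a type with no
loops and all weights $0$, possibly with chains of rational curves inserted. Let
$\vp=(\vp_{ab})$ be a square matrix of sections of $\omega_X$, of trace $0$ and
of rank at most $1$ at every point. Suppose that on some component we have
$\vp_{ab}=v_aw_b$, with $v_a$ rational functions and $w_b$ rational
differentials, not all products being zero. Then $\sum_av_a'w_a=0$.
\end{lem}

\begin{proof} Since $\sum_av_aw_a=0$, the assertion does not depend on the
factorization. Enlarging $K$, choose coordinates on the components such that the
positions $p_j$ of all the branches of nodes are finite and algebraically
independent over $k$. On each component where $\vp\neq0$, take the $v_a$ to be
polynomials without common zeros. The $w_b$ then have at most simple poles at
the $p_j$, and no other finite poles.

Fix a branch $p_i$ on the given component. Let $D$ be a derivation of $K$ over
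$k$ with $Dp_i=1$ and $Dp_j=0$ for $j\neq i$. For a matrix $M=(x_ay_b)$ of trace
$0$, set $\Lambda(M)=\sum_a(Dx_a)y_a$. This is independent of the factorization,
and $\Lambda(-M)=-\Lambda(M)$. The residues of $\vp$ on the two branches of a
node are opposite, so
$$\sum_j\Lambda(\Res_{p_j}\vp)=0.$$
On the other hand, letting $D$ act on the coefficients of polynomials, we have
$$\Lambda(\Res_{p_j}\vp)=\Res_{p_j}\sum_a(Dv_a)w_a
+(Dp_j)\Res_{p_j}\sum_av_a'w_a.$$
The differential $\sum_a(Dv_a)w_a$ is regular at $\infty$, so on each component
its residues at the $p_j$ add up to $0$. Hence $\sum_av_a'w_a$ has no residue,
and therefore no pole, at $p_i$. This holds for every $i$, and the differential
is regular at $\infty$, so it is zero.
\end{proof}

\begin{prop}\label{prop:pencils} Suppose that $\Gamma$ has no loops, all weights
$0$, and no two disjoint cycles. Then (III) fails.
\end{prop}

\begin{proof} On a smooth curve, a relation $s_1w_1+s_2w_2=0$ for a pencil gives
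independent differentials $\vp_0=-s_1w_2$, $\vp_1=s_1w_1$ and $\vp_2=s_2w_1$
with $\vp_0\vp_2=\vp_1^2$. So if (III) holds, then on the general curve $X$ of
type $\Gamma$, the kernel of
$\Sym^2H^0(\omega_X)\to H^0(\omega_X^{\otimes2})$ contains a nonzero element of
rank at most $3$.

The components on which a nonzero section of $\omega_X$ is nonzero always
contain a cycle. As $\Gamma$ has no two disjoint cycles, the product of two
nonzero sections is nonzero. So the rank is exactly $3$, and there are
independent sections of $\omega_X$ with $\vp_0\vp_2=\vp_1^2$. On each component
where they do not all vanish, write
$(\vp_0,\vp_1,\vp_2)=(v_1^2,v_1v_2,v_2^2)u$, with $u$ a differential. Applying
Lemma \ref{lem:derivative} to
$$\begin{pmatrix}\vp_1&-\vp_0\\ \vp_2&-\vp_1\end{pmatrix}$$
gives $v_1'v_2-v_2'v_1=0$. Thus $(\vp_0:\vp_1:\vp_2)$ is constant on each such
component.

Fix one of the values taken, and let $Y$ be the union of the components with
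this value. The $\vp_i$ have no residues at $\partial Y$, since a nonzero
residue would force the same value on both branches. So restricting a suitable
$\vp_i$ to $Y$ and extending by zero gives a nonzero section of $\omega_X$
supported on $Y$. But some nonzero linear combination of the $\vp_i$ vanishes on
$Y$. These two sections have product zero, a contradiction.
\end{proof}

\begin{prop}\label{prop:wheel} If $\Gamma$ is a wheel with all weights $0$, then
(IV) fails.
\end{prop}

\begin{proof} Degenerating, we may assume that the vertices of the rim are
trivalent. Suppose we are in Situation \ref{sit:family}, with a line bundle
whose Petri map is not injective. Let $Z$ be the hub, and choose an extension
balanced along all other components. As in the proof of Theorem \ref{thm:apex},
its restriction $L$ to $X$ has a Petri map which is not injective. By
semicontinuity, we also have $h^0(L)\geq2$ and $h^0(L^\dagger)\geq2$.

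We claim that no nonzero section of $L$ or $L^\dagger$ vanishes on $Z$. By
symmetry, suppose that $s$ is such a section of $L$. By Remark
\ref{rem:support}, its support is a connected curve $Y$ of genus $1$ containing
the rim, and $s$ generates $L|_Y(-\partial Y)$. The same applies to every such
section, so they form a one-dimensional space. Hence some $u\in H^0(L)$ is
nonzero on $Z$.

Also $L^\dagger|_Y\cong\omega_Y$ has only one section up to scalar, so some
nonzero $u'\in H^0(L^\dagger)$ vanishes on $Y$. By Remark \ref{rem:support},
$u'$ is nonzero on $Z$. Then $uu'$ is a nonzero section of $\omega_X$ vanishing
on the rim. This is impossible, because the other components form a tree. The
claim follows.

Now let $A$ be a nonzero element of the kernel of the Petri map. By the claim,
its restriction to $Z$ is nonzero. Choose a general coordinate on $Z$, and
number the spokes in cyclic order. As in the proof of Proposition
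\ref{prop:apex}, we are in Situation \ref{sit:line}, with $V\subseteq K[z]$,
$W\subseteq zP^{-1}K[z]$ and $\deg A<0$. By the residue theorem, each
$\beta_{\{1,\dots,j\}}$ is a signed sum of the residues at two nodes of the rim,
so it has rank at most $2$. Writing $A=\sum_as_a\otimes s'_a$ and applying Lemma
\ref{lem:derivative} to the matrix $(s_as'_b)$, we get
$(\partial A/\partial s)(z,z)=0$. This contradicts Proposition
\ref{prop:rank-two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:petri}] If $s_1,s_2$ are independent
sections of a theta characteristic, then $s_1\otimes s_2-s_2\otimes s_1$ lies in
the kernel of the Petri map. So (II) implies (III), and clearly (III) implies
(IV).

We next show that (I) implies (II). We may assume that the curve is the union of
two smooth curves $C_1,C_2$ of positive genus, meeting in $m\geq2$ points. We
use Cornalba's moduli space of spin curves \cite{cor}. It is finite over
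$\Mbar_g$, its universal deformation spaces are smooth, and the parity of $h^0$
is constant in families. The sections of a spin structure are those of the
underlying theta characteristic on a partial normalization.

Blow up all $m$ nodes, and choose odd theta characteristics on $C_1$ and $C_2$.
This gives an even spin curve with $h^0\geq2$. On its universal deformation
space, the locus $h^0>0$ is defined by one determinant, since the Euler
characteristic is $0$. It suffices to show that a component of this locus
through our point is not contained in the boundary.

Suppose that it is. Since our curve has no separating nodes, the component
dominates the boundary divisor $\Delta_0$. By properness and semicontinuity,
every curve in $\Delta_0$ then has an even spin structure with $h^0\geq2$. Apply
this to the general irreducible rational curve with $g$ nodes. One of its
partial normalizations has a theta characteristic with two independent sections.
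This partial normalization has positive genus and is again general, so we have
contradicted Proposition \ref{prop:apex}. Thus (I) implies (II).

Finally, suppose that (I) fails, and apply Lemma \ref{lem:graphs}. If $\Gamma$
has an apex, then (IV) fails by Theorem \ref{thm:apex}. Otherwise (III) fails by
Proposition \ref{prop:pencils}. For wheels, (IV) fails by Proposition
\ref{prop:wheel}.

It remains to treat $K_5$, which has genus $6$. In this genus (III) and (IV)
refer to the same locus of smooth curves. Indeed, if the Petri map of $L$ is not
injective and $h^0(L)$ or $h^0(L^\dagger)$ equals $2$, we already have a pencil
as in (III). Otherwise the curve has a $\mathfrak g^2_d$ with $d\leq5$, so it is
a plane quintic or has a pencil $(M,V)$ of degree at most $3$. On a plane
quintic, $\sO(1)$ is a theta characteristic with three sections. In the other
case, Riemann-Roch gives a nonzero section $u$ of $\omega\otimes M^{-2}$, and a
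basis $s_1,s_2$ of $V$ gives the relation $s_1\otimes s_2u-s_2\otimes s_1u$.
This completes the proof.
\end{proof}

\begin{ex} Consider two general smooth curves meeting at $m\geq2$ general
points, forming a stable curve. By Theorem \ref{thm:petri}, all smoothings are
Petri general if and only if one of the two components is rational. This puts
the behavior of binary curves observed in \cite[\S7]{oss} in context: it
persists if one component is replaced by a general curve of any genus and the
other by any stable tree of rational curves, but fails as soon as both have
positive genus.

Wheels show that marking a point can change the answer. A general wheel is Petri
general in all directions. But if we mark a general point of the hub, the spokes
become an essential bond, and the marked point is a limit of Weierstrass points.
\end{ex}

\begin{rem}\label{rem:open} We do not know whether (IV) is equivalent to (I) for
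graphs of type $K_{3,p}^+$. For these graphs, the partial sums of residues on a
component need not have small rank, so \S\ref{sec:line} does not apply.

Our proof that (I) implies (II) allows separating edges, but the converse does
not. In the presence of separating edges one meets the Petri condition with
ramification imposed at three or more points of one component. This goes beyond
the two-point theorem of Chan, Osserman and Pflueger \cite{cop}, and we do not
address it.
\end{rem}

\end{document}
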